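\documentclass[a4paper,11pt]{article}

\usepackage{geometry}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{cite}
\allowdisplaybreaks

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}

\title{On linearizable reductions of a two-component Camassa-Holm equation and their global solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two-component Camassa-Holm type system of Xue, Du and Geng is considered. Its scalar reduction, which Zhang and Liu related to the Burgers hierarchy, is shown to be the first of an infinite sequence of reductions, each carrying an arbitrary function. Under a reality and nondegeneracy condition, all of them are transformed to one linear equation, their Cauchy problems are solved by Hankel determinants, and the solution is proved to be global if and only if the initial density is nonnegative. For the scalar reduction the global solutions are determined among all bounded continuous data. The criterion combines a sign condition with complete monotonicity.
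\end{abstract}

\section{Introduction}
The Camassa-Holm (CH) equation \cite{CH}
\[
m_t+um_x+2u_xm=0,\quad m=u-u_{xx}
\]
is integrable, and yet its smooth solutions may break down in finite time. Both features are understood in explicit terms. Its multipeakons are given by Hankel determinants \cite{BSS} and its particle paths by Fredholm determinants \cite{McK03}. For decaying data, McKean showed that breakdown occurs exactly when some positive momentum lies to the left of some negative momentum \cite{McK04}. A criterion of the same form is now available for the Degasperis-Procesi equation \cite{LYY}.

Less is known about the two-component CH (2-CH) equation \cite{OR,CLZ}
\begin{equation}\label{2ch}
p_t+qp_x+2pq_x-\rho\rho_x=0,\quad \rho_t+(\rho q)_x=0,\quad p=q-q_{xx},
\end{equation}
whose energy $\int(q^2+q_x^2-\rho^2)\dd x$ is indefinite. Its relation to the first negative AKNS flow provides B\"acklund transformations and special solutions \cite{CLZ,AGZ}. Local well-posedness and sufficient conditions for blow-up may be found in \cite{ELY}.

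In \cite{XDG}, Xue, Du and Geng (XDG) introduced the system
\begin{equation}\label{xdg}
\left\{\begin{aligned}
m_t&=4(\partial_xm+m\partial_x)(v_x+2\beta v-u)+4n(u_x-2\beta u-4\alpha v)_x,\\
n_t&=4[n(v_x+2\beta v-u)]_x,\\
m&=u_{xx}-\kappa^2u,\quad n=\kappa^2v-v_{xx},\quad \kappa^2=4(\alpha+\beta^2),
\end{aligned}\right.
\end{equation}
together with its reduction $u=0$, $\alpha=0$, the peakon equation
\begin{equation}\label{scalar}
n_t=4[n(v_x+2\beta v)]_x,\quad n=4\beta^2v-v_{xx}.
\end{equation}
We assume $\kappa>0$. In Eq.~\eqref{scalar} we take $\beta>0$, which may be arranged by $x\to-x$. Zhang and Liu \cite{ZL} found the bi-Hamiltonian structure of Eq.~\eqref{xdg} and showed that
\begin{equation}\label{miura}
q=u-v_x-2\beta v,\quad \rho=n/\kappa,
\end{equation}
as functions of $\kappa x$ and $4\kappa t$, solve Eq.~\eqref{2ch}. They also placed Eq.~\eqref{scalar} in a hierarchy reciprocal to the Burgers hierarchy. This link requires $n\ne0$, and the Cauchy problem is not treated there. For Eq.~\eqref{scalar}, Zheng and Yin \cite{ZY} proved local well-posedness in Besov spaces, blow-up criteria, and global existence under a sign condition.

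The purpose of this paper is to extend the Burgers link to solutions with two nontrivial components, and to use it to decide which solutions are global. We construct a reduction of Eq.~\eqref{xdg} for every integer $N\ge0$, the case $N=0$ being Eq.~\eqref{scalar}. For regular data, a notion defined in Section 3 which for $N=0$ asks only for integrability, we solve each reduction explicitly and prove that the solution is global if and only if $n(0,\cdot)\ge0$. For Eq.~\eqref{scalar} we obtain a necessary and sufficient condition for all bounded continuous data, with no assumption of sign or decay. Unlike McKean's condition, it cannot be read from signs alone. We make no claim about the lifespan of two-component data outside the regular classes.

Section 2 rewrites the system along particle paths. The reductions are introduced in Section 3 and linearized in Section 4. Section 5 contains the criterion for global existence, and Section 6 treats Eq.~\eqref{scalar} without decay.

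\section{Lagrangian form}
The map \eqref{miura} is invertible on bounded functions, since $\rho$ determines $v$ and then $q$ determines $u$. We therefore work with Eq.~\eqref{2ch} and its variables $x,t$. The combination $q-q_x$ is familiar from blow-up arguments for the CH equation (see \cite{Bra}), and we set
\[
r=\tfrac12(q-q_x+\rho),\quad s=\tfrac12(q-q_x-\rho).
\]
For $\alpha=0$ and $\beta>0$ one finds $2r=u-u_x$, so Eq.~\eqref{scalar} is the case $r=0$.

The first equation of \eqref{2ch} has the nonlocal form
\[
q_t+qq_x+\partial_x(1-\partial_x^2)^{-1}\left(q^2+\tfrac12q_x^2-\tfrac12\rho^2\right)=0,
\]
and the last bracket equals $\frac12(1+\partial_x)q^2+2rs$. Applying $1-\partial_x$ and combining the result with the equation for $\rho$, we arrive at
\begin{equation}\label{rs}
r_t+(qr+w)_x=0,\quad s_t+(qs+w)_x=0,\quad q-q_x=r+s,\quad w+w_x=rs.
\end{equation}
Here $q$ and $w$ are the bounded solutions of the last two equations. A \emph{solution} on $[0,T)$ will mean a continuous pair $(r,s)$ which is bounded on $[0,T']\times\R$ for each $T'<T$ and satisfies \eqref{rs} in distributions. This includes the usual solutions with $(q,\rho)\in H^\nu\times H^{\nu-1}$, $\nu>3/2$. We write $r_0,s_0,\rho_0$ for the initial data and $C_b$ for the bounded continuous functions.

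Let $X(t,a)$ be the particle path, $X_t=q(t,X)$, $X(0,a)=a$. With $r$ and $s$ evaluated along it, define
\[
Z=e^{-X},\quad \theta_1=e^{-a/2-\int_0^tr\dd\tau},\quad \theta_2=e^{-a/2-\int_0^ts\dd\tau},\quad
\eta_1=\frac{r\theta_1}{Z},\quad \eta_2=\frac{s\theta_2}{Z},
\]
and put $\hat\theta_i=e^{a/2}\theta_i$, $\hat\eta_i=e^{-a/2}\eta_i$.

\begin{prop}\label{p:lag}
For $r_0,s_0\in C_b$, Eq.~\eqref{rs} has a unique maximal solution, defined on an interval $[0,T)$, and
\begin{equation}\label{lag}
\theta_{i,t}=-Z\eta_i,\quad \eta_{i,t}=\Lambda\theta_i,\quad
Z=\int_a^\infty\theta_1\theta_2\dd b,\quad \Lambda=\int_{-\infty}^a\eta_1\eta_2\dd b.
\end{equation}
The solution continues exactly as long as $\hat\theta_i,\hat\eta_i$ stay bounded and $\hat\theta_i$ stay above a positive constant. If $r_0,s_0$ are integrable, or have bounded continuous derivatives up to some order, the same holds for all $t<T$.
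\end{prop}
\begin{proof}
Along a path, with a dot for the time derivative, Eq.~\eqref{rs} reads
\begin{equation}\label{ric}
\dot r=r^2-qr+w,\quad \dot s=s^2-qs+w,
\end{equation}
and $\dot X_a=(q-r-s)X_a$. Hence $-Z_a=ZX_a=\theta_1\theta_2$ and $\eta_1\eta_2=e^XrsX_a$. The latter gives $\Lambda=e^Xw$, and \eqref{lag} follows from \eqref{ric}.

Conversely, take a solution of \eqref{lag} with the stated bounds. Then $X=-\log Z$ is a diffeomorphism in $a$, and we define $r=Z\eta_1/\theta_1$, $s=Z\eta_2/\theta_2$, $q=X_t$, $w=Z\Lambda$ at $x=X$. Differentiating $Z_t=-qZ$ and $\Lambda=e^Xw$ in $a$ gives the last two equations of \eqref{rs}, and \eqref{lag} gives \eqref{ric}.

Finally, \eqref{lag} is the polynomial ordinary differential equation
\[
\hat\theta_{i,t}=-\hat\eta_i(1-\partial_a)^{-1}(\hat\theta_1\hat\theta_2),\quad
\hat\eta_{i,t}=\hat\theta_i(1+\partial_a)^{-1}(\hat\eta_1\hat\eta_2)
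\]
in $C_b^4$. This yields existence, uniqueness and continuation. Given the other unknowns, each $\hat\eta_i$ solves a linear equation whose operator is bounded on $L^1\cap C_b$, so integrability persists. Differentiability persists because the nonlocal factors have one more derivative than the unknowns.
\end{proof}

The Wronskian of the two pairs $(\theta_i,\eta_i)$ does not depend on $t$. Thus
\begin{equation}\label{wr}
\theta_2\eta_1-\theta_1\eta_2=\rho_0(a),\qquad
\frac{\theta_2}{\theta_1}=1+\rho_0(a)\int_0^t\frac{Z}{\theta_1^2}\dd\tau .
\end{equation}
The following consequence will be used twice.

\begin{lem}\label{l:sign}
Suppose that $T=\infty$ and $r\le0$. If $\rho_0(a)<0$ and $\theta_1(\cdot,a)$ is bounded, then $\int_0^\infty Z(t,a)\dd t<\infty$ and $\rho_0<0$ almost everywhere on $(a,\infty)$.
\end{lem}
\begin{proof}
The first claim follows from \eqref{wr} and $\theta_2/\theta_1>0$. On the set $E=\{b>a:\rho_0(b)\ge0\}$ we have $\theta_2\ge\theta_1\ge e^{-b/2}$. So $Z(t,a)\ge\int_Ee^{-b}\dd b$ for all $t$, and $E$ has measure zero.
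\end{proof}

\section{A sequence of reductions}
In Sections 3--5 we assume $r_0,s_0\in L^1\cap C_b$. On this space consider the operator
\[
Kg=(1+\partial_x)^{-1}(sg)-r\,\partial_x^{-1}g,\qquad \partial_x^{-1}=\int_{-\infty}^x .
\]
Our reductions are the constraints
\begin{equation}\label{red}
K^Nr=0,\qquad N=0,1,2,\dots
\end{equation}
To follow them in time, put $U_0=0$, $W_0=1$ and
\[
h_j=\theta_1U_j+\eta_1W_j,\quad U_{j+1}=\int_{-\infty}^a\eta_2h_j\dd b,\quad W_{j+1}=-\int_{-\infty}^a\theta_2h_j\dd b .
\]
Since $X_a=\theta_1\theta_2/Z$, induction shows that at $x=X$
\[
h_j=\frac{\theta_1}{Z}K^jr,\quad ZU_{j+1}=(1+\partial_x)^{-1}(sK^jr),\quad W_{j+1}=-\partial_x^{-1}K^jr .
\]
In particular $W_j$ and $ZU_j$ are bounded on compact time intervals, and $ZU_j\to0$ as $a\to\pm\infty$.

\begin{prop}\label{p:inv}
If \eqref{red} holds at $t=0$, then it holds on $[0,T)$.
\end{prop}
\begin{proof}
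We claim that
\begin{equation}\label{UW}
U_{j,t}=U_{j+1}-\Lambda W_j,\quad W_{j,t}=ZU_j .
\end{equation}
For $j=0$ this says $U_1=\Lambda$. If it holds for $j$, then \eqref{lag} gives $h_{j,t}=\theta_1U_{j+1}$, and therefore
\begin{align*}
(\eta_2h_j)_t&=\Lambda\theta_2h_j+\eta_2\theta_1U_{j+1}=(U_{j+2}-\Lambda W_{j+1})_a,\\
(-\theta_2h_j)_t&=Z\eta_2h_j-\theta_1\theta_2U_{j+1}=(ZU_{j+1})_a .
\end{align*}
Integration from $-\infty$ proves \eqref{UW} for $j+1$. Consequently $\hat h=e^{-a/2}h_N$ solves the linear homogeneous equation $\hat h_t=\hat\theta_1(1+\partial_a)^{-1}(\hat\eta_2\hat h)$ in $C_b$. It vanishes for all $t$ if it vanishes initially.
\end{proof}

Under \eqref{red} we have $U_j=W_j=0$ for $j>N$. The polynomials
\[
P(k)=\sum_{j=0}^NW_jk^{N-j},\quad Q(k)=\sum_{j=1}^NU_jk^{N-j}
\]
then satisfy the Lax pair
\begin{gather}
kP_a=-\theta_2(\theta_1Q+\eta_1P),\quad kQ_a=\eta_2(\theta_1Q+\eta_1P),\label{laxa}\\
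P_t=ZQ,\quad Q_t=kQ-\Lambda P.\label{laxt}
\end{gather}
In terms of $x$, Eq.~\eqref{laxa} gives
\begin{equation}\label{spec}
Q=-e^x(kP_x+rP),\qquad k(P_{xx}+P_x)+\rho P_x+(r+r_x)P=0 .
\end{equation}
The second equation holds classically wherever $P(0)\neq0$, because there $r=-e^{-x}Q(0)/P(0)$ is $C^1$.

We call $(r,s)$ \emph{regular of order $N$} if $r,s\in L^1\cap C_b$, Eq.~\eqref{red} holds, and the zeros $k_1,\dots,k_N$ of $P$ are real, simple and nonzero for all $x$ in some half-line $(-\infty,x_1]$. For $N=0$ the last condition is empty.

Let a prime denote $\partial_x$. At $k=k_i$, Eq.~\eqref{spec} becomes
\begin{gather}
Q(k_i)=e^xk_ik_i'\,P_k(k_i),\label{res}\\
k_i''=-\Big(1+\frac{\rho}{k_i}\Big)k_i'+2\sum_{j\ne i}\frac{k_i'k_j'}{k_i-k_j}.\label{gold}
\end{gather}
This is Calogero's goldfish system \cite{Cal} with an additional term.

\begin{prop}\label{p:reg}
Let $N\ge1$.

{\rm(a)} For regular data the zeros $k_i$ are real and simple on the whole line, with $k_ik_i'>0$ and $r=\sum_ik_i'$. As $x\to+\infty$ they tend to distinct nonzero limits $c_i$, and $e^xk_i'$ have nonzero finite limits.

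{\rm(b)} Regular data stay regular on $[0,T)$. The $c_i$ and, for each $a$, the ratio $\theta_1/P(0)$ do not depend on $t$.

{\rm(c)} Let $\rho\in L^1\cap C_b$ be equal to $\varepsilon e^x$, $\varepsilon\ne0$, near $-\infty$ and otherwise arbitrary. Then there is a regular pair of order $N$ with $r-s=\rho$.
\end{prop}
\begin{proof}
(a) Suppose $k_i'=0$ at a point where $k_i\ne0$. By \eqref{res}, $P$ and $Q$ both vanish there for this value of $k$. By \eqref{laxa} they vanish for all $x$, which contradicts $P\to k^N$ as $x\to-\infty$. Since $k_i\to0$ at $-\infty$, it follows that $k_ik_i'>0$ for $x\le x_1$.

Now continue the solution of \eqref{gold} to the right, as long as the $k_i$ are distinct and $k_i'\neq0$. Then $|k_i|\ge\delta=\min_j|k_j(x_1)|$. In the derivative of $S=\sum|k_i'|$, the interaction terms of two zeros of equal sign cancel, and those of two zeros of opposite sign are negative. Hence $S'\le(-1+|\rho|/\delta)S$, so $e^xk_i'$ and $k_i$ are bounded. Moreover \eqref{gold} gives
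\[
\partial_x\log\Big(\prod_ie^x|k_i'|\prod_{i<j}(k_i-k_j)^2\Big)=-\rho\sum_i\frac1{k_i},
\]
which is integrable. All factors in the product are bounded above, so each is also bounded away from zero. Thus the continuation never stops, and the limits $c_i$ are distinct and nonzero. By \eqref{gold}, $\partial_x\log|e^xk_i'|$ is integrable at $+\infty$, which gives the remaining limits. Also $r=-W_1'=\sum k_i'$.

(b) Fix $a$. By \eqref{res}, $P$ and $Q$ are coprime at $t=0$, and the linear system \eqref{laxt} keeps them coprime. Consider the times at which all zeros of $P$ are real and simple and all residues of $Q/P$ are positive. This set is open, and it contains $0$ by (a) and \eqref{res}. For coprime $P,Q$ the property is equivalent to $\operatorname{Im}(Q\overline P)\le0$ in the upper half-plane, so the set is also closed in $[0,T)$.

Next, $h_N=0$ gives $P(0)_t=ZQ(0)=-rP(0)$, which is the equation for $\theta_1$. So $\theta_1/P(0)$ is constant and no zero reaches $0$. Finally $P_t=ZQ\to0$ boundedly as $a\to+\infty$, so the $c_i$ are constant.

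(c) Where $\rho=\varepsilon e^x$, take $r=-N\rho/2$ and $P=k^NL(-\rho/k)$. The second equation of \eqref{spec} becomes $\zeta L_{\zeta\zeta}+(2-\zeta)L_\zeta+NL=0$. It is solved by the Laguerre polynomial $L=L_N^{(1)}/(N+1)$, whose zeros $\zeta_i$ are positive and simple. So $k_i=-\rho/\zeta_i$ solve \eqref{gold} near $-\infty$, and the estimates in (a) extend this solution to $\R$.

Define $P=\prod(k-k_i)$, $r=\sum k_i'$ and $s=r-\rho$. Then $r,s\in L^1\cap C_b$. The polynomial $k(P_{xx}+P_x)+\rho P_x+(r+r_x)P$ has degree less than $N$ and vanishes at every $k_i$, so it is zero. For $H=-k^{1-N}P_x$ and $W=k^{-N}P=1-k^{-1}\partial_x^{-1}H$, this identity reads $(1+\partial_x)(H-rW)=k^{-1}sH$, that is, $H=r+k^{-1}KH$. Since $H$ has degree at most $N-1$ in $k^{-1}$, comparing coefficients gives $H=\sum_{j<N}k^{-j}K^jr$ and $K^Nr=0$.
\end{proof}

Thus every order carries an arbitrary function. The orders are distinct, since $P(0)\ne0$ implies $K^{N-1}r\ne0$.

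\section{Connection to a linear equation}
For a regular solution we set $f=Z$ if $N=0$, and
\begin{equation}\label{f}
f(t,a)=\sum_{i=1}^N\frac{e^{-x}}{k_ik_i'\prod_{j\ne i}(k_i-k_j)^2}\bigg|_{x=X(t,a)}\qquad\text{if }N\ge1 .
\end{equation}
Let $d_i$ be the limit of the $i$-th term at $t=0$ as $a\to+\infty$, and write
\[
y(a)=\int_a^\infty\rho_0\dd b,\quad Vg(a)=\int_a^\infty\rho_0g\dd b,\quad
\sigma(t,a)=\sum_{i=1}^Nd_ie^{-c_it-y(a)/c_i}.
\]
With $Y(a,b)=\int_a^b\rho_0\dd\xi$ we have $V^jg(a)=\int_a^\infty g(b)\,\partial_b(Y^j/j!)\dd b$ for $j\ge1$. In terms of the Bessel function $I_0(2\sqrt\zeta)=\sum_j\zeta^j/j!^2$, this gives
\begin{equation}\label{exp}
e^{tV}g(a)=g(a)+\int_a^\infty g(b)\,\partial_bI_0\big(2\sqrt{tY(a,b)}\big)\dd b .
\end{equation}
If $|g|\le C$ on $[a,\infty)$ and $M_a=\int_a^\infty|\rho_0|\dd b$, then for $t\ge0$
\begin{equation}\label{bound}
|V^jg(a)|\le CM_a^j/j!,\qquad |e^{tV}g(a)|\le Ce^{2\sqrt{M_at}} .
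\end{equation}

\begin{prop}\label{p:lin}
For regular data of any order $N\ge0$, the function $f$ satisfies
\begin{equation}\label{kg}
f_{ta}+\rho_0(a)f=0,
\end{equation}
and it is determined by the initial data through
\begin{equation}\label{fsol}
f=\sigma+e^{tV}g,\qquad g=(f-\sigma)|_{t=0},
\end{equation}
where $g$ is bounded on every right half-line. With $\Delta_0=1$ and $\Delta_l=\det(\partial_t^{i+j}f)_{i,j=0}^{l-1}$, the solution on $[0,T)$ is
\begin{equation}\label{sol}
X=\log\frac{\Delta_N}{\Delta_{N+1}},\qquad q(t,X)=X_t,\qquad \rho(t,X)=\frac{\rho_0}{X_a}.
\end{equation}
\end{prop}

The proof regards $P$ as an orthogonal polynomial, as in the solution of the finite Toda lattice \cite{Mos} and of the CH multipeakons \cite{BSS}. The additional point here is that the moments obey a linear equation in $a$ as well as in $t$.

\begin{proof}
If $N=0$, then $\eta_1=0$, and \eqref{lag}, \eqref{wr} give $Z_{ta}=Z\theta_1\eta_2=-\rho_0Z$. As $Z_t=-qZ\to0$ at $+\infty$, we get $Z_t=VZ$, and all the claims follow.

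Let $N\ge1$. Since $P$ and $Q$ are coprime, the polynomials $k^jP$, $k^jQ$ with $0\le j<N$ form a basis of the polynomials of degree less than $2N$. Hence the conditions
\[
\cL(k^jP)=0,\quad \cL(k^jQ)=\delta_{j,N-1}\quad(0\le j<N),\qquad \cL(k^NP)=Z
\]
define a linear functional $\cL$, depending on $(t,a)$, on the polynomials of degree at most $2N$. Testing on the basis, with $\sum_ik_i^j/P_k(k_i)=\delta_{j,N-1}$, we find
\[
\cL(\varphi)=\sum_{i=1}^N\frac{\varphi(k_i)}{P_k(k_i)Q(k_i)}\qquad(\deg\varphi<2N).
\]
By \eqref{res} the weights are the terms of \eqref{f}. So they are positive and $f=\cL(1)$. For real $c$ and real $\varphi$ with $\deg\varphi<N$ we also have
\begin{equation}\label{pos}
\cL\big((cP+\varphi)^2\big)=c^2Z+\cL(\varphi^2).
\end{equation}
Thus $\cL$ is positive on the squares of nonzero real polynomials of degree at most $N$.

We claim that
\begin{equation}\label{mom}
\cL_t(\varphi)=-\cL(k\varphi),\qquad \cL_a(k\varphi)=\rho_0\,\cL(\varphi)\qquad(\deg\varphi<2N).
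\end{equation}
It suffices to check this on the basis. Differentiating the defining conditions in $t$ and using \eqref{laxt}, we obtain for $j<N$
\begin{align*}
\cL_t(k^jP)&=-Z\,\cL(k^jQ)=-\cL(k^{j+1}P),\\
\cL_t(k^jQ)&=-\cL(k^{j+1}Q)+\Lambda\,\cL(k^jP)=-\cL(k^{j+1}Q).
\end{align*}
Next, $\cL(PQ)=0$ gives $\cL(k^NQ)=-W_1$, whose $a$-derivative is $\theta_2\eta_1$. By \eqref{laxa} and \eqref{wr},
\begin{align*}
\cL_a(k^{j+1}P)&=(Z_a+\theta_1\theta_2)\,\delta_{j,N-1}=0,\\
\cL_a(k^{j+1}Q)&=(\theta_2\eta_1-\eta_2\theta_1)\,\delta_{j,N-1}=\rho_0\,\cL(k^jQ).
\end{align*}
This proves \eqref{mom}. Its first part gives $\cL(\varphi)=\varphi(-\partial_t)f$ for $\deg\varphi\le2N$, and its second part with $\varphi=1$ is \eqref{kg}. It follows that $\Delta_N$ and $\Delta_{N+1}$ are Gram determinants of $\cL$. Replacing $k^N$ by $P$ in the larger one gives $\Delta_{N+1}=Z\Delta_N$ with $\Delta_N>0$. Together with the conservation of mass, this is \eqref{sol}.

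It remains to find the boundary value at $a=+\infty$. The relation $\cL(P)=0$ is the ordinary differential equation $\sum_jW_j(-\partial_t)^{N-j}f=0$. As $a\to+\infty$, its coefficients converge boundedly to those of
\[
\Pi(k)=\prod_{i=1}^N(k-c_i),
\]
and its initial values $(-\partial_t)^jf(0,a)$, $j<N$, converge to $\sum d_ic_i^j$. So $f$ and $f_t$ converge, boundedly on compact time intervals, to $f_\infty=\sum d_ie^{-c_it}$ and $\partial_tf_\infty$. Integrating \eqref{kg} we get $f_t=Vf+\partial_tf_\infty$. The function $\sigma$ solves the same equation, and \eqref{fsol} follows.
\end{proof}

Where $\rho_0\ne0$ one may use $y$ as a coordinate, and \eqref{kg} becomes $f_{ty}=f$. For $N=0$ we then have $1/\rho=\partial_y\log f$. This is the Cole-Hopf substitution suggested by \cite{ZL} (see \cite{Ada} for negative Burgers flows). Formula \eqref{sol} remains valid where $\rho_0$ vanishes or changes sign.

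\section{Global solutions}
The right side of \eqref{fsol} is defined for all $t$, so the question is whether the positivity in \eqref{pos} can last. The obstruction is the next lemma, in which
\[
A_\lambda F(b)=\frac1\lambda\int_0^\infty e^{-t/\lambda}F(t,b)\dd t,\qquad\lambda>0.
\]
We shall use Bernstein's theorem \cite{Wid}: a smooth function $F$ on $[0,\infty)$ with $(-\partial_t)^jF\ge0$ for all $j\ge0$ has the form $\int e^{-kt}\dd\mu(k)$, with a unique finite positive measure $\mu$ on $[0,\infty)$.

\begin{lem}\label{l:rigid}
Let $F=e^{tV}F_0$, with $F_0$ bounded and continuous on $[a,\infty)$. Suppose that $F\ge0$ for $t\ge0$, and that for each $b\ge a$ the mean $A_\lambda F(b)$ stays bounded as $\lambda\to+\infty$. Then $\rho_0F=0$ on $[a,\infty)$.
\end{lem}
\begin{proof}
By \eqref{bound} all $t$-derivatives of $F$ grow subexponentially, and $A_\lambda F_t=(A_\lambda F-F_0)/\lambda$. Iterating, we see that $A_\lambda\partial_t^{j+1}F\to0$ as $\lambda\to+\infty$, for each $j\ge0$. With $F_j=V^jF_0$, termwise integration gives
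\[
\Phi(b,\lambda):=A_\lambda\partial_t^{j+1}F(b)=\sum_{l\ge0}\lambda^lV^{l+1}F_j(b)=\int_b^\infty e^{\lambda(y(b)-y(\xi))}\rho_0F_j\dd\xi .
\]

Fix $b\ge a$, and let $(b_1,b_2)$ be a component of the open set
\[
\Omega=\Big\{\xi>b:\ y(\xi)<\max_{[b,\xi]}y\Big\}.
\]
On this component $y\le y(b_1)$, and $y(b_2)=y(b_1)$ if $b_2<\infty$. With the convention $\Phi(\infty,\lambda)=0$, we therefore have
\[
\Phi(b_1,\lambda)-\Phi(b_2,\lambda)=\int_{b_1}^{b_2}e^{\lambda(y(b_1)-y(\xi))}\rho_0F_j\dd\xi .
\]
The right side is an entire function of exponential type, bounded for $\operatorname{Re}\lambda\le0$. The left side tends to zero along the positive axis. By the Phragm\'en-Lindel\"of principle in the two right quadrants, the function is bounded on $\mathbb C$, and so it vanishes identically. Putting $\lambda=0$ and summing over the components, we obtain $\int_\Omega\rho_0F_j\dd\xi=0$.

On $(b,\infty)\setminus\Omega$ we have $\rho_0=-y'\le0$. Hence
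\[
F_{j+1}(b)=-\int_{(b,\infty)\setminus\Omega}|\rho_0|F_j\dd\xi ,
\]
and $(-1)^jF_j\ge0$ on $[a,\infty)$ by induction. The hypotheses are invariant under forward shifts of $t$, so $(-\partial_t)^jF\ge0$ for all $t\ge0$. Thus $F(t,b)=\int e^{-kt}\dd\mu(k)$. By \eqref{bound} the $j$-th moment of $\mu$ is $O(M_b^j/j!)$, which forces $\mu$ to be concentrated at $0$. Therefore $VF=F_t=0$, and differentiation in $b$ finishes the proof.
\end{proof}

\begin{prop}\label{p:glob}
For regular data of any order $N\ge0$, the solution is global if and only if $\rho_0\ge0$. In that case all $c_i$ are negative, and for every $a$
\begin{equation}\label{asym}
\lim_{t\to\infty}\frac{X(t,a)}{\sqrt t}=-2\sqrt{y(a)} .
\end{equation}
\end{prop}
\begin{proof}
\emph{Sufficiency.} Let $\rho_0\ge0$, so that $\rho\ge0$ on $[0,T)$. Suppose that some zero of $P$ is positive. Summing \eqref{gold} over the positive zeros shows that $S_+=\sum_{k_i>0}k_i'>0$ satisfies $S_+'\le-S_+$ on $\R$. Then $S_+$ is not integrable at $-\infty$, although $k_i\to0$ there. So all $k_i$ and $c_i$ are negative.

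It follows that $r\le0$ and $s=r-\rho\le0$, whence $\eta_i\le0$ and $\Lambda\ge0$. By \eqref{lag}, $|\eta_i|$ is nonincreasing in $t$ and $\hat\theta_i\ge1$. Furthermore
\[
\|q\|_\infty\le\|r+s\|_{L^1}=2\sum_i|c_i|+\|\rho_0\|_{L^1}=:C .
\]
Thus $e^aZ\le e^{Ct}$ and $\hat\theta_{i,t}\le e^{Ct}\|\hat\eta_i(0)\|_\infty$. Proposition \ref{p:lag} gives $T=\infty$.

\emph{Necessity.} Let $T=\infty$ and put $F=\Pi(-\partial_t)^2f$, with $\Pi=1$ if $N=0$. The operator annihilates $\sigma$, so $F=e^{tV}F_0$ with $F_0=\Pi(-V)^2g$. For $N=0$ we have $F=Z$. For $N\geq1$ we have $F=\cL(\Pi^2)$ with $\Pi$ monic of degree $N$. In both cases, by \eqref{pos},
\begin{equation}\label{FZ}
F\ge Z>0 .
\end{equation}

Suppose first that some $c_i$ is positive. Write $\Pi=\Pi_+\Pi_-$, where $\Pi_\pm$ collect the factors with $\pm c_i>0$, and let $G=\cL(\Pi_-^2)>0$. Since $\deg\Pi_-<N$, the Cauchy-Schwarz inequality for $\cL$ gives
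\[
G_t^2=\cL(k\Pi_-^2)^2\le\cL(\Pi_-^2)\,\cL(k^2\Pi_-^2)=GG_{tt}.
\]
So $\log G$ is convex in $t$. On the other hand $G=\Pi_-(-\partial_t)^2f$ contains no growing term of $\sigma$, and \eqref{bound} gives $\log G\le\text{const}+2\sqrt{M_at}$. A convex function with such a bound is nonincreasing. Hence $G$ is bounded in $t$ for each $a$. Integrating by parts, we see that the means $A_\lambda$ of $F=\Pi_+(-\partial_t)^2G$ stay bounded as $\lambda\to+\infty$. Lemma \ref{l:rigid} and \eqref{FZ} now give $\rho_0\equiv0$. But then all $c_i$ are negative by the first part of the proof, a contradiction.

So no $c_i$ is positive, and $r\le0$. By Proposition \ref{p:reg}, $\theta_1(\cdot,a)$ is a constant multiple of $|P(0)|=\prod|k_i|\le\prod|c_i|$, and hence is bounded (for $N=0$ it is constant). If $\rho_0(a)<0$ at some point, Lemma \ref{l:sign} shows that $\rho_0\le0$ on $[a,\infty)$. There $F_t=VF\le0$, so $F$ is bounded in $t$. Lemma \ref{l:rigid} gives $\rho_0(a)F(t,a)=0$, which contradicts \eqref{FZ}. Therefore $\rho_0\ge0$.

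\emph{Asymptotics.} As $\eta_1\le0$, Eqs.~\eqref{lag} and \eqref{wr} give $Z_{ta}=Z(2\eta_1\theta_2-\rho_0)\le-\rho_0Z$. So $Z_t\ge VZ$, and $Z\ge e^{tV}e^{-a}$ because $V$ preserves positivity. With \eqref{exp}, \eqref{bound} and \eqref{FZ} this yields
\[
\int_a^\infty e^{-b}I_0\Big(2\sqrt{t(y(a)-y(b))}\Big)\dd b\le Z(t,a)\le C_ae^{2\sqrt{ty(a)}} .
\]
Since $\log I_0(\zeta)\sim\zeta$ as $\zeta\to\infty$ and $y(b)\to0$ as $b\to\infty$, Eq.~\eqref{asym} follows.
\end{proof}

The mass to the right of $X(t,a)$ is $y(a)$. So \eqref{asym} says that $\sqrt t\,\rho(t,\xi\sqrt t)$ converges weakly to the function equal to $|\xi|/2$ for $-2\|\rho_0\|_{L^1}^{1/2}<\xi<0$ and to zero elsewhere. For every order $N$, the density approaches the triangular wave of the inviscid Burgers equation.

\section{The scalar reduction}
We return to Eq.~\eqref{scalar}, that is $r=0$, and now assume only $\rho_0\in C_b$. The operator $V$ is bounded on the weighted space $e^{-a}C_b$. So the functions
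\begin{equation}\label{ZJ}
Z=e^{tV}e^{-a}=\int_a^\infty e^{-b}I_0\big(2\sqrt{tY(a,b)}\big)\dd b,\qquad
J=-e^aZ_a=1+\rho_0(a)e^a\int_0^tZ\dd\tau
\end{equation}
are defined for all $t$. Substitution shows that
\[
\theta_1=e^{-a/2},\quad\theta_2=e^{-a/2}J,\quad\eta_1=0,\quad\eta_2=-e^{a/2}\rho_0
\]
solve \eqref{lag}. By Proposition \ref{p:lag}, the particle paths are $X=-\log Z$, and $T$ is the first time at which $\inf_aJ=0$. Whether such a time exists is decided as follows, in terms of the mass coordinate $z(x)=-\int_0^x\rho_0\dd\xi$.

\begin{prop}\label{p:scalar}
Let $r_0=0$ and $\rho_0\in C_b$. The solution is global if and only if one of the following holds.

{\rm(i)} $\rho_0\ge0$ on $\R$.

{\rm(ii)} There are $x_0\in[-\infty,\infty)$ and a positive measure $\mu$ on $(0,\infty)$ such that $\rho_0\ge0$ on $(-\infty,x_0)$, $\rho_0<0$ on $(x_0,\infty)$, and
\begin{equation}\label{cm}
e^{-x}=\int_0^\infty e^{-z(x)/k}\dd\mu(k)\qquad\text{for }x>x_0 .
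\end{equation}
\end{prop}
\begin{proof}
On $[0,T)$ we have $Z>0$, so $J\ge1$ wherever $\rho_0\ge0$. This shows that (i) is sufficient.

Assume (ii). The left side of \eqref{cm} tends to zero at $+\infty$, so $z\to\infty$ there, and $Ve^{-z/k}=-ke^{-z/k}$ on $(x_0,\infty)$. Summing the exponential series we get, for $a>x_0$,
\[
Z=\int e^{-kt-z(a)/k}\dd\mu(k),\qquad
J=\int e^{-kt}\,\frac{|\rho_0(a)|e^a}{k}e^{-z(a)/k}\dd\mu(k).
\]
Since $J(0,a)=1$, the second integral is the average of $e^{-kt}$ against a probability measure. By \eqref{cm} this measure has mean $|\rho_0(a)|$, and Jensen's inequality gives $J\ge e^{-t|\rho_0(a)|}$. Hence $J\ge e^{-t\|\rho_0\|_\infty}$ on $[0,T)\times\R$, and $T=\infty$.

Conversely, let $T=\infty$ and suppose that (i) fails. Put $x_0=\inf\{x:\rho_0(x)<0\}$. By Lemma \ref{l:sign}, $\rho_0<0$ almost everywhere on $(x_0,\infty)$, and $Z(\cdot,a)$ is integrable for each $a>x_0$. For such $a$ we have $(-\partial_t)^jZ=(-V)^jZ\ge0$. Bernstein's theorem gives $Z(t,a)=\int e^{-kt}\dd\mu_a(k)$, and integrability excludes an atom at $k=0$. By the uniqueness of Laplace transforms, the equation $Z_t=VZ$ becomes
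\[
k(\mu_b-\mu_a)=\int_a^b\rho_0(\xi)\mu_\xi\dd\xi\qquad(x_0<a<b).
\]
For each $\delta>0$ this is a linear differential equation in the Banach space of finite measures on $[\delta,\infty)$. Solving it, we find that $\mu=e^{z(a)/k}\mu_a$ does not depend on $a$. Setting $t=0$ gives \eqref{cm}. Since $z$ is strictly increasing on $(x_0,\infty)$, we may differentiate under the integral to obtain
\begin{equation}\label{dcm}
e^{-x}=-\rho_0(x)\int_0^\infty k^{-1}e^{-z(x)/k}\dd\mu(k).
\end{equation}
So $\rho_0<0$ at every point of $(x_0,\infty)$.
\end{proof}

Condition \eqref{cm} says that $e^{-x}$ is a completely monotone function of $z$ on a half-line, and it is very restrictive. It makes $x$ an analytic function of $z$ with positive derivative, so $\rho_0$ is analytic on $(x_0,\infty)$. By \eqref{cm} and \eqref{dcm}, $1/|\rho_0|$ is the average of $1/k$ with the weight $e^{-z/k}\dd\mu$. Its $z$-derivative is minus a variance, so $\rho_0$ is also nonincreasing there.

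Two consequences for Eq.~\eqref{scalar}, with any $\beta\ne0$ and continuous initial value $n_0$, follow at once. If $n_0\to0$ as $|x|\to\infty$, at whatever rate, the solution is global if and only if $n_0\ge0$. If $n_0$ is periodic, the solution is global if and only if $n_0\ge0$ or $n_0$ is constant.

Sign-changing global solutions do exist. For $\rho_0=-\tanh x$ we have $z=\log\cosh x$, and for $x>0$
\[
e^{-x}=e^z-\sqrt{e^{2z}-1}=\sum_{j\ge1}\frac{2^{1-2j}}{j}\binom{2j-2}{j-1}e^{-(2j-1)z}.
\]
Thus (ii) holds with $x_0=0$. By analyticity, every nonzero continuous perturbation of this datum with compact support in $(0,\infty)$ blows up in finite time, even when it leaves the signs of $\rho_0$ unchanged.

\end{document}
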